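\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ze}{\mathbb Z^2_{\mathrm e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\epi}{\mathfrak e}
\newcommand{\RW}{\mathrm{RW}}
\newcommand{\Br}{\mathrm{Br}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\title{Long jumps and a short proof of convergence\\ to the Brownian web distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vet\H o and Vir\'ag proved that the number of jumps needed to travel between two points along coalescing random walks converges to the Brownian web distance.
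We give a short proof of their theorem.
Lengthening the jumps by $h$ can only enlarge the $k$-neighbourhood of a half-line, while in law it moves the boundary by at most $kh$.
This observation replaces the analysis of reflected paths in the dual Brownian web.
It also yields the KPZ shear limit of the Brownian web distance.
\end{abstract}

\section{Introduction}

\subsection{The discrete distance}

Attach independent uniform signs $\xi_{(i,x)}\in\{-1,1\}$ to the sites of
\begin{equation}
\Ze=\{(i,x)\in\Z^2:i+x\mbox{ is even}\}.
\end{equation}
The first coordinate is time.
The \emph{arrow} at $(i,x)$ points to $(i+1,x+\xi_{(i,x)})$, and the coalescing walks that follow the arrows form the \emph{random walk web}.

A \emph{lattice path} is a sequence of sites of $\Ze$ at consecutive times.
A step that is not an arrow is a \emph{jump}, and its \emph{length} is the absolute value of its spatial displacement.
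The distance $D^\RW(p;q)$ is the least number of jumps on a lattice path from $p$ to $q$ all of whose jumps have length $1$.
It is infinite for those $p,q\in\R^2$ that no such path connects.

Let $Y_n$ be the image of a copy of the web under $(i,x)\mapsto(i/n,x/\sqrt n)$, with linearly interpolated paths.
The corresponding distance is
\begin{equation}
D_n(t,x;s,y)=D^\RW(nt,\sqrt n\,x;ns,\sqrt n\,y).
\end{equation}

\subsection{The Brownian limit}

The webs $Y_n$ converge to the Brownian web $B$, a family of coalescing Brownian paths issuing from all points of the plane~\cite{TW98,FINR04}.
Some points have several outgoing paths, which makes it possible to leave one path for another.
Vet\H o and Vir\'ag~\cite{VV23} introduced the distance that counts these moves.

\begin{definition}
A \emph{chain} with $k$ switches from $(t,x)$ to $(s,y)$ is a sequence of paths $\gamma_0,\dots,\gamma_k\in B$ with starting times $t=t_0<t_1<\dots<t_k<s$ such that
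\begin{equation}
\gamma_0(t)=x,\qquad\gamma_i(t_i)=\gamma_{i-1}(t_i)\quad\mbox{for }1\le i\le k,\qquad\gamma_k(s)=y.
\end{equation}
For $p\ne q$, let $D(p;q)$ be the least number of switches in a chain from $p$ to $q$, or $\infty$ if there is no chain.
Let $D(p;p)=0$.
\end{definition}

This is the lower semicontinuous Brownian web distance, written $D^{\Br,\mathrm{LSC}}$ in~\cite{VV23}.
The directed metric $D^\Br$ of that paper charges one more unit when the starting point has several outgoing paths and $\gamma_0$ does not continue an incoming one.
All we need about it is that
\begin{equation}\label{twoversions}
D\le D^\Br\le D+1.
\end{equation}
For $A\subset\R$ we write $D(t,x;s,A)=\inf_{y\in A}D(t,x;s,y)$, and likewise for $D^\Br$.

Functions $f:\R^4\to[0,\infty]$ are compared through their epigraphs $\epi f=\{(r,z):f(r)\le z\le\infty\}$.
For $r=(p,q)\in\R^2\times\R^2$ put
\begin{equation}
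w(r)=|p-q|e^{-|r|},\qquad E(r,z)=\left(r,\frac{w(r)z}{1+z}\right),\qquad E(r,\infty)=(r,w(r)).
\end{equation}
As in~\cite{DV21,VV23}, let $d_*(\epi f,\epi g)$ be the Hausdorff distance between $E(\epi f)$ and $E(\epi g)$, and identify epigraphs at distance zero.
The resulting space is separable because $w$ vanishes at infinity.
Our aim is a short proof of the main convergence result of~\cite{VV23}, Theorem 1.4 there.

\begin{theorem}\label{thm:main}
The webs $Y_n$ and $B$ can be coupled so that $Y_n\to B$ and $d_*(\epi D_n,\epi D)\to0$ almost surely.
Moreover, $d_*(\epi D_n,\epi D)\to0$ in probability in every coupling in which $Y_n\to B$ almost surely.
\end{theorem}

Compactness shows that lattice paths with $k$ jumps converge to chains with at most $k$ switches.
The converse is the hard part.
Where a chain switches, the approximating walks are only known to be $o(\sqrt n)$ sites apart, and a jump of length $1$ need not bridge the gap.

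The proof in~\cite{VV23} deals with this by identifying the boundaries of neighbourhoods in the continuum as reflected Brownian motions.
That step uses the dual web, a monotone approximation of the boundaries and two couplings of the approximating processes, see Section 7.1 there.
Belair~\cite{Bel25} gave a second proof which uses forward boundaries and covers walks that may cross.
It still takes the law of the continuum boundary from the argument of~\cite{VV23}, see Lemma 2.3 in~\cite{Bel25}.
The recent paper~\cite{RVV26} on the Sepp\"al\"ainen--Johansson model uses Theorem~\ref{thm:main} as an input.

Our proof needs no advance knowledge of the continuum boundaries.
We bridge the gaps by allowing jumps of length $h+1$ with $h$ of order $\eps\sqrt n$, and then check that this changes little.
The sites from which a half-line can be reached with $k$ such jumps lie below a curve $r_k^h$, which is the exact boundary for $h=0$.
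These curves satisfy
\begin{equation}\label{keyidea}
r_k^h\ge r_k^0\qquad\mbox{and}\qquad r_k^h\stackrel{\mathrm d}{=}r_k^0+kh.
\end{equation}
So Markov's inequality bounds their difference by $O(\eps\sqrt n)$ in probability.
Apart from Donsker's theorem and classical facts about the forward Brownian web, \eqref{keyidea} is the only probabilistic input.

Several ingredients come from the earlier proofs.
From~\cite{VV23} we take the use of boundary curves, their recursion for $h=0$, and the principle of combining an almost sure inequality with an identity in law.
The continuum approximations used there are kept at a small distance from the previous boundary, and they are the closest relatives of the curves $r_k^h$.
A chain is recovered below one switch at a time, from one-jump paths begun at rational times.
This idea appears in the ``journeys'' of~\cite{Bel25}.
Our argument relies on the ordering of the walks and does not cover the crossing models of that paper.

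\subsection{KPZ fluctuations}

Let $W_0,W_1,\dots$ be independent standard Brownian motions.
The Brownian last passage values from the origin are given by
\begin{equation}\label{defL}
L_0=W_0,\qquad L_k(t)=W_k(t)+\max_{0\le u\le t}\big(L_{k-1}(u)-W_k(u)\big).
\end{equation}
Their scaling limit is described by the directed landscape $\mathcal L$ of Dauvergne, Ortmann and Vir\'ag~\cite{DOV22}.
As a by-product of the proof of Theorem~\ref{thm:main}, the $L_k$ turn out to be the level curves of the distance to $\R_-=(-\infty,0]$.
This gives the second principal result of~\cite{VV23}, Theorem 1.7 there.

\begin{theorem}\label{thm:shear}
We have
\begin{equation}\label{shear}
\frac{tm^2+2zm^{4/3}-D^\Br(-t,2tm+2zm^{1/3};0,\R_-)}{m^{2/3}}\to\mathcal L(0,0;z,t)
\end{equation}
in law as $m\to\infty$, locally uniformly in $(z,t)\in\R\times(0,\infty)$.
\end{theorem}

Dauvergne and Zhang~\cite{DZ24} have extended this limit to all four parameters of $\mathcal L$.
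We do not treat that extension, nor the two theorems of~\cite{VV23} on the growth of $D^\RW$ in a fixed direction.

Section~\ref{s:web} lists the facts about the Brownian web that we quote.
Section~\ref{s:properties} states four elementary properties of the distances, including~\eqref{keyidea}.
Theorem~\ref{thm:main} is derived from them in Section~\ref{s:convergence} and Theorem~\ref{thm:shear} in Section~\ref{s:shear}.
The four properties are proved in Section~\ref{s:proofs}.
No result of~\cite{VV23} or~\cite{Bel25} is assumed.

\section{The Brownian web}
\label{s:web}

A \emph{path} is a continuous function $\gamma:[\sigma(\gamma),\infty)\to\R$ with a starting time $\sigma(\gamma)\in\R$.
Paths converge if their starting times converge and their extensions by a constant to the left converge locally uniformly.
This convergence is metrizable.
We say that $\gamma$ \emph{enters} the point $(t,\gamma(t))$ if $t>\sigma(\gamma)$.
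The \emph{outgoing paths} of a point are those that start there.

Fontes, Isopi, Newman and Ravishankar~\cite{FINR04} compactify space-time and consider the compact sets of paths with the Hausdorff metric, which form a Polish space.
The Brownian web $B$ is the closure of a family of coalescing standard Brownian motions started from $\Q^2$.
They prove that the closure of $Y_n$ converges to $B$ in law.
The compactification adds paths that start at infinity, and these play no role here.
The paths of $B$ that start in $\R^2$ are real-valued, every point has an outgoing path, and $B$ is closed under restriction to later times.

From now on we fix any coupling in which $Y_n\to B$ almost surely.
Such couplings exist by Skorokhod's representation theorem.
Hausdorff convergence to a compact set has two consequences.
\begin{itemize}
\item[(C1)] Every path of $B$ is the limit of some sequence $\gamma_n\in Y_n$.
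\item[(C2)] Suppose that $\gamma_n\in Y_n$ for infinitely many $n$ and that the starting points converge in $\R^2$.
Then a subsequence converges to a path of $B$.
The same is true for $\gamma_n\in B$.
\end{itemize}

We also use the following classical properties.

\begin{theorem}
Almost surely, the Brownian web has the following properties.
\begin{itemize}
\item[\rm(B1)] Two paths that meet strictly after both of their starting times agree from then on.
\item[\rm(B2)] A point that is entered by a path has at most two outgoing paths, and only one if its time coordinate is rational.
A point of $\Q^2$ is not entered and has one outgoing path.
\item[\rm(B3)] If $\gamma_i\to\gamma$ in $B$ and $u>\sigma(\gamma)$, then $\gamma_i=\gamma$ on $[u,\infty)$ for all large $i$.
\end{itemize}
\end{theorem}

Property (B2) is part of the classification of points by T\'oth and Werner, see Proposition 2.4 in~\cite{TW98} or Lemma 3.3 in~\cite{SS08}.
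For (B3) see Corollary 2.8 in~\cite{SSS17}.
Property (B1) holds for the paths started from $\Q^2$ by construction, and (B3) extends it to all paths.

\section{Properties of the web distances}
\label{s:properties}

\subsection{Limits and monotonicity}

The next two lemmas hold deterministically on the almost sure event described in Section~\ref{s:web}.
The first is the compactness argument of~\cite{VV23}, where its use for lower semicontinuity is attributed to Ransford.

\begin{lemma}\label{lemma:limit}
Let $p_n\to p$ in $\R^2$ and $s_n\to s$ in $\R$, and assume that $D_n(p_n;s_n,y_n)\le k$ for infinitely many $n$.
Then along a subsequence of these indices $y_n$ has a limit $y\in\R$, and $D(p;s,y)\le k$.
The same is true with $D$ in place of $D_n$.
In particular, $D$ is lower semicontinuous.
\end{lemma}

\begin{lemma}\label{lemma:monotone}
For all $t<s$ and $y$, the function $x\mapsto D(t,x;s,(-\infty,y])$ is non-decreasing.
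\end{lemma}

For the target $\{s\}\times(-\infty,y]$ and for $t<s$, the boundary of the $k$-neighbourhood is therefore
\begin{equation}\label{defrho}
\rho_k(t)=\sup\{x:D(t,x;s,(-\infty,y])\le k\}\in[-\infty,\infty].
\end{equation}

\subsection{Neighbourhoods of a half-line with long jumps}

Fix integers $j,v$ with $j+v$ odd and an even integer $h\ge0$.
With the convention $r_{-1}^h=-\infty$, define $r_k^h(i)$ for $k\ge0$ and $i\le j$ by
\begin{equation}\label{defr}
r_k^h(j)=v+kh,\qquad
r_k^h(i-1)=\max\left(r_k^h(i)-\xi_{(i-1,r_k^h(i))},\ r_{k-1}^h(i)+h+1\right).
\end{equation}
By induction $i+r_k^h(i)$ is odd, so the sign in \eqref{defr} is defined.

\begin{proposition}\label{prop:region}
Let $(i,x)\in\Ze$ with $i\le j$.
If some lattice path from $(i,x)$ to $\{j\}\times(-\infty,v)$ has at most $k$ jumps, each of length at most $h+1$, then $x<r_k^h(i)$.
For $h=0$ the converse holds too.
Consequently $r_k^h\ge r_k^0$.
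\end{proposition}

\begin{proposition}\label{prop:shift}
The law of the array
\begin{equation}\label{defU}
U_k(i)=r_k^h(j-i)-v-kh,\qquad k,i\ge0,
\end{equation}
does not depend on $h$, $j$ or $v$.
The processes $t\mapsto n^{-1/2}U_k(\lfloor nt\rfloor)$ converge in law to $L_k$, locally uniformly in $t$ and jointly in $k$.
\end{proposition}

The variables $r_k^h(i)$ are bounded, so the two propositions give
\begin{equation}\label{mean}
\E\left|r_k^h(i)-r_k^0(i)\right|=\E r_k^h(i)-\E r_k^0(i)=kh.
\end{equation}

\section{Convergence to the Brownian web distance}
\label{s:convergence}

We prove Theorem~\ref{thm:main} by means of the usual criterion for epigraph convergence, compare Lemma 7.3 in~\cite{DV21} and Lemma 4.1 in~\cite{VV23}.
Its proof closes the section.

\begin{lemma}\label{lemma:epi}
Let $f_n,f:\R^4\to[0,\infty]$ be lower semicontinuous.
Suppose that for every $r\in\R^4$
\begin{itemize}
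\item[\rm(i)] $\liminf f_n(r_n)\ge f(r)$ for all sequences $r_n\to r$,
\item[\rm(ii)] $\limsup f_n(r_n)\le f(r)$ for some sequence $r_n\to r$.
\end{itemize}
Then $d_*(\epi f_n,\epi f)\to0$.
\end{lemma}

We begin with distances to half-lines.
Given rationals $s$ and $y$, let $j=\lfloor ns\rfloor$, and let $v$ be the largest integer not exceeding $\sqrt n\,y$ for which $j+v$ is odd.
Build the curves \eqref{defr} from the signs of $Y_n$ and set
\begin{equation}
r_{k,n}^h(t)=n^{-1/2}r_k^h(\lfloor nt\rfloor).
\end{equation}
Like $\rho_k$, these curves depend on $s$ and $y$.

\begin{proposition}\label{prop:boundary}
For all rationals $t<s$ and $y$ and all $k\ge0$, the variable $\rho_k(t)$ is almost surely finite and $r_{k,n}^0(t)\to\rho_k(t)$ in probability.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Fix $\eps>0$ and let $h_n=2\lceil\eps\sqrt n\,\rceil$.
We claim that almost surely
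\begin{equation}\label{sandwich}
\limsup_{n\to\infty}r_{k,n}^0(t)\le\rho_k(t)\le\liminf_{n\to\infty}r_{k,n}^{h_n}(t).
\end{equation}
Let $x\in\Q$, and choose rescaled lattice sites $p_n\to(t,x)$ with time coordinate $\lfloor nt\rfloor/n$.

Suppose that $x<\limsup r_{k,n}^0(t)$.
By Proposition~\ref{prop:region}, for infinitely many $n$ there is a $y_n<y$ with $D_n(p_n;j/n,y_n)\le k$.
Lemma~\ref{lemma:limit} gives $x\le\rho_k(t)$, and the first inequality follows.

Suppose next that $x<\rho_k(t)$.
By Lemma~\ref{lemma:monotone} there is a chain $\gamma_0,\dots,\gamma_l$ from $(t,x)$ to $\{s\}\times(-\infty,y]$ with $l\le k$.
The point $(s,y)$ is not entered by (B2), so $\gamma_l(s)<y$.
Let $\gamma_{0,n}$ be the path of $Y_n$ from $p_n$.
It converges to $\gamma_0$ by (C2), because $(t,x)$ has only one outgoing path.
For $1\le i\le l$, use (C1) to choose $\gamma_{i,n}\in Y_n$ converging to $\gamma_i$.

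For large $n$ the starting times of $\gamma_{0,n},\dots,\gamma_{l,n}$ are strictly increasing and less than $j/n$.
Follow these paths in turn, passing from $\gamma_{i-1,n}$ to the starting point of $\gamma_{i,n}$ in a single step.
In lattice units this step has length $o(\sqrt n)$, since $\gamma_i$ starts on $\gamma_{i-1}$.
For large $n$ we obtain a lattice path that ends below $v$ at time $j$ and has at most $k$ jumps, each of length at most $h_n+1$.
Proposition~\ref{prop:region} gives $x\le\liminf r_{k,n}^{h_n}(t)$, which proves \eqref{sandwich}.

Both sequences in \eqref{sandwich} are tight by Proposition~\ref{prop:shift}, so $\rho_k(t)$ is almost surely finite.
Let $\delta>0$.
The first inequality gives $\P(r_{k,n}^0(t)>\rho_k(t)+\delta)\to0$.
By \eqref{mean} and Markov's inequality,
\begin{equation}
\P\left(r_{k,n}^0(t)<\rho_k(t)-2\delta\right)\le\P\left(r_{k,n}^{h_n}(t)<\rho_k(t)-\delta\right)+\frac{kh_n}{\delta\sqrt n}.
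\end{equation}
The right-hand side tends to $2k\eps/\delta$ by the second inequality in \eqref{sandwich}, and $\eps$ is arbitrary.
\end{proof}

Call an infinite set $N$ of positive integers \emph{good} if almost surely $r_{1,n}^0(t)\to\rho_1(t)$ along $N$ for all rationals $t<s$ and $y$, both for our webs and for their mirror images under $(t,x)\mapsto(t,-x)$.
By Proposition~\ref{prop:boundary} and a diagonal argument, every infinite set contains a good one.
Along a good set, every switch is the limit of jumps of length $1$.

\begin{proposition}\label{prop:switch}
Let $N$ be good.
Almost surely the following holds, with limits taken along $N$.
Let $\gamma,\gamma'\in B$, where $\gamma'$ starts at $(u,\gamma(u))$ for some $u>\sigma(\gamma)$ and is not a restriction of $\gamma$.
Let $\gamma_n\in Y_n$ converge to $\gamma$, and let $J_n$ be the set of paths of $Y_n$ that start at the end of a jump of length $1$ from $\gamma_n$.
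Then there are $\gamma_n'\in J_n$ with $\gamma_n'\to\gamma'$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
We fix a realization in which the properties of Section~\ref{s:web} and the limits in the definition of a good set hold.
For an arbitrary infinite $N'\subset N$, let $J\subset B$ be the set of paths that are subsequential limits of sequences $\eta_n\in J_n$, $n\in N'$.
It suffices to prove $\gamma'\in J$, for then the distance from $\gamma'$ to $J_n$ tends to zero along $N$.
The set $J$ is closed under limits of paths, and its elements start on the graph of $\gamma$.

By (B1) and mirror symmetry we may assume that $\gamma'<\gamma$ on some interval $(u,u')$.
Choose rationals $t,s,y$ with
\begin{equation}
\sigma(\gamma)<t<u<s<u',\qquad\gamma'(s)<y<\gamma(s).
\end{equation}
By (B2) the point $(t,\gamma(t))$ has only one outgoing path.
So by (C2), paths of $B$ started at $(t,x)$ converge to $\gamma|_{[t,\infty)}$ as $x\downarrow\gamma(t)$.
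By (B3) one of them passes through $(u,\gamma(u))$, and together with $\gamma'$ it forms a chain to $(s,\gamma'(s))$ with one switch.
For the target $\{s\}\times(-\infty,y]$ this gives the strict inequality
\begin{equation}
\gamma(t)<\rho_1(t).
\end{equation}

Hence $\gamma_n(\lfloor nt\rfloor/n)<r_{1,n}^0(t)$ for large $n\in N$.
By Proposition~\ref{prop:region}, from this site of $\gamma_n$ one can get below $y$ at time $\lfloor ns\rfloor/n$ with at most one jump of length $1$.
The jump is needed for large $n$, since $\gamma(s)>y$.
Applying (C2) to the path of $Y_n$ that is followed after the jump, we find $\eta\in J$ with $\sigma(\eta)\in[t,s]$ and $\eta(s)\le y$.
Now let $t\uparrow u$ and $y\downarrow\gamma'(s)$.
Another application of (C2) gives $\eta^s\in J$ with
\begin{equation}
\sigma(\eta^s)\in[u,s],\qquad\eta^s(s)\le\gamma'(s).
\end{equation}

If $\sigma(\eta^s)=u$, then by (B2) the path $\eta^s$ is either $\gamma|_{[u,\infty)}$ or $\gamma'$, and its value at $s$ rules out the former.
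If $\sigma(\eta^s)>u$, then $\eta^s$ starts strictly above $\gamma'$.
It therefore meets $\gamma'$ during $(\sigma(\eta^s),s]$ and merges with it by (B1).
In both cases $\eta^s=\gamma'$ on $[s,\infty)$.
Finally let $s\downarrow u$.
A subsequential limit of the $\eta^s$ lies in $J$, starts at time $u$ and agrees with $\gamma'$ on $(u,\infty)$.
Thus $\gamma'\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N$ be good.
We verify that $D_n$ and $D$ almost surely satisfy the hypotheses of Lemma~\ref{lemma:epi} along $N$.
Condition (i) follows from Lemma~\ref{lemma:limit}.
Condition (ii) at $r=(p,q)$ is trivial if $p=q$ or $D(p;q)=\infty$.

Otherwise let $k=D(p;q)$ and take a chain $\gamma_0,\dots,\gamma_k$ from $p$ to $q=(s,y)$.
By minimality, no $\gamma_i$ is a restriction of $\gamma_{i-1}$.
Choose $\gamma_{0,n}\to\gamma_0$ by (C1).
Applying Proposition~\ref{prop:switch} $k$ times, we get paths $\gamma_{i,n}\to\gamma_i$, each reached from $\gamma_{i-1,n}$ by a jump of length $1$.
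Let $p_n$ be the starting point of $\gamma_{0,n}$, and for large $n$ let $q_n$ be the site of $\gamma_{k,n}$ at time $\lfloor ns\rfloor/n$.
Then $(p_n,q_n)\to(p,q)$ and $D_n(p_n;q_n)\le k$, which is (ii).

So $d_*(\epi D_n,\epi D)\to0$ almost surely along every good set.
As every infinite set contains a good one, the whole sequence converges in probability.
Here $\epi D_n$ and $\epi D$ are measurable functions of $Y_n$ and $B$.
For $D$ this holds because, for compact $K\subset\R^4$, the condition $\min_KD\le k$ is preserved under Hausdorff limits of webs, by the proof of Lemma~\ref{lemma:limit}.

In particular $(Y_n,\epi D_n)\to(B,\epi D)$ in law.
Skorokhod's representation theorem realizes this convergence almost surely.
Each pair keeps its law, so its second coordinate is still the epigraph of the distance defined by its first coordinate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:epi}]
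Suppose not.
Then for some $\delta>0$ and infinitely many $n$, one of $\epi f_n$ and $\epi f$ contains a point $(r_n,z_n)$ whose image under $E$ is farther than $\delta$ from the image of the other.
Both images contain $E(r_n,\infty)$, so $w(r_n)>\delta$ and the $r_n$ are bounded.
Along a subsequence $(r_n,z_n)\to(r,z)\in\R^4\times[0,\infty]$.
By (i) or by the lower semicontinuity of $f$, we have $(r,z)\in\epi f$.
If $r_n'\to r$ is given by (ii), then the points $(r_n',\max(z,f_n(r_n')))\in\epi f_n$ also converge to $(r,z)$.
Since $E$ is continuous, the distance from $E(r_n,z_n)$ to both images tends to zero, a contradiction.
\end{proof}

\section{The shear limit}
\label{s:shear}

The law of the continuum boundaries can now be read off from the discrete ones.
As in~\cite{VV23}, Theorem~\ref{thm:shear} then follows by inverting the limit theorem for Brownian last passage percolation.

\begin{proposition}\label{prop:LPP}
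The family $(L_k)_{k\ge0}$ can be realized on the probability space of $B$ so that almost surely, for all $k\ge0$, $t>0$ and $x\in\R$,
\begin{equation}\label{level}
D(-t,x;0,\R_-)\le k\quad\Longleftrightarrow\quad x\le L_k(t).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:LPP}]
Take $s=y=0$.
By Propositions~\ref{prop:shift} and~\ref{prop:boundary}, the families $\rho_k(-t)$ and $L_k(t)$ indexed by $k\ge0$ and rational $t>0$ have the same law.
We may therefore define $L_k$ as the continuous extension of $t\mapsto\rho_k(-t)$ from the positive rationals.

Suppose that the left-hand side of \eqref{level} holds, and let $\gamma_0$ be the first path of a chain that shows this.
For rational $t'<t$ close to $t$, the part of the chain after time $-t'$ gives $\gamma_0(-t')\le L_k(t')$.
Letting $t'\uparrow t$ yields $x\le L_k(t)$.

Conversely, let $x\le L_k(t)$.
Choose rationals $t_i\to t$ and reals $x_i\to x$ with $x_i<L_k(t_i)$.
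Then $D(-t_i,x_i;0,\R_-)\le k$ by Lemma~\ref{lemma:monotone}, and Lemma~\ref{lemma:limit} carries this bound to the limit.
\end{proof}

We quote two facts about the directed landscape, which is a continuous process.
Let
\begin{equation}
\mathcal L_n(y,\tau)=n^{1/6}\left(L_{\lfloor\tau n\rfloor}(\tau+2yn^{-1/3})-2\tau n^{1/2}-2yn^{1/6}\right).
\end{equation}
First, by Theorem 1.5 in~\cite{DOV22}, copies of $(L_k)$, one for each $n$, can be coupled with $\mathcal L$ so that
\begin{equation}\label{DOV}
\mathcal L_n(y,\tau)\to\mathcal L(0,0;y,\tau)
\end{equation}
in probability, uniformly on compact subsets of $\R\times(0,\infty)$.
Here $n$ need not be an integer.
Indeed, with $\lambda=n/\lfloor n\rfloor$, Brownian scaling identifies the process $\mathcal L_n(y,\tau)$ with $\lambda^{-1/3}\mathcal L_{\lfloor n\rfloor}(\lambda^{2/3}y,\lambda\tau)$.

Second, $\mathcal L(0,0;-z,t)$ and $\mathcal L(0,0;z,t)$ have the same law as processes in $(z,t)$.
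See Lemma 10.2 in~\cite{DOV22} together with Proposition 1.23 in~\cite{DV21}.
Alternatively, this is the reflection invariance of the narrow wedge KPZ fixed point~\cite{MQR21}, which is identified with this marginal of $\mathcal L$ in~\cite{NQR20}.

\begin{proof}[Proof of Theorem~\ref{thm:shear}]
By \eqref{twoversions} we may replace $D^\Br$ with $D$ on the left-hand side of \eqref{shear}.
Call the result $F_m(z,t)$.
For $a\in\R$ set
\begin{equation}
\tau=t+2zm^{-2/3}-am^{-4/3},\qquad y=-z+\tfrac12am^{-2/3}.
\end{equation}
These values satisfy
\begin{equation}
\tau+2ym^{-2/3}=t,\qquad2\tau m+2ym^{1/3}=2tm+2zm^{1/3}-am^{-1/3}.
\end{equation}
Since $D$ is integer-valued, for $\tau>0$ Proposition~\ref{prop:LPP} gives the exact equivalences
\begin{equation}\label{inversion}
F_m(z,t)\ge a\quad\Longleftrightarrow\quad L_{\lfloor\tau m^2\rfloor}(t)\ge2tm+2zm^{1/3}\quad\Longleftrightarrow\quad\mathcal L_{m^2}(y,\tau)\ge a.
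\end{equation}

The process $F_m$ is a function of $(L_k)$ by \eqref{level}, so we can work in the coupling of \eqref{DOV}.
Fix a compact $K\subset\R\times(0,\infty)$ and $\eps>0$, and take $a=\mathcal L(0,0;-z,t)\pm\eps$.
Then $a$ is bounded on $K$, hence $(y,\tau)\to(-z,t)$ uniformly on $K$.
By \eqref{DOV} and continuity, $\mathcal L_{m^2}(y,\tau)\to\mathcal L(0,0;-z,t)$ uniformly on $K$ in probability.
So with probability tending to one, the last inequality in \eqref{inversion} holds throughout $K$ for the minus sign and fails throughout $K$ for the plus sign.
On this event
\begin{equation}
\sup_{(z,t)\in K}\left|F_m(z,t)-\mathcal L(0,0;-z,t)\right|\le\eps.
\end{equation}
The reflection symmetry completes the proof.
\end{proof}

\section{Proofs of the elementary properties}
\label{s:proofs}

\subsection{Properties of chains}

\begin{proof}[Proof of Lemma~\ref{lemma:limit}]
Pass to a subsequence on which the distance has a constant value $l\le k$.
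An optimal lattice path follows paths $\gamma_{0,n},\dots,\gamma_{l,n}\in Y_n$ in turn.
The first starts at $p_n$, and each later one starts at spatial distance $2n^{-1/2}$ from its predecessor.
The starting times are bounded, so we may assume that they converge to $t_0\le\dots\le t_l\le t_{l+1}:=s$.

Applying (C2) for $i=0,\dots,l$ in turn, we find a subsequence along which $\gamma_{i,n}\to\gamma_i\in B$.
Here $\gamma_0$ starts at $p$, and $\gamma_i$ starts on $\gamma_{i-1}$ for $i\ge1$.
Also $y_n\to y:=\gamma_l(s)$.
Delete every $\gamma_i$ with $t_i=t_{i+1}$.
If no path is left, then $p=(s,y)$.
Otherwise the remaining paths form a chain from $p$ to $(s,y)$ with at most $l$ switches.
The proof for $D$ is the same, with gaps $0$ in place of $2n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:monotone}]
Take a chain $\gamma_0,\dots,\gamma_k$ from $(t,x)$ to $\{s\}\times(-\infty,y]$ and put $t_{k+1}=s$.
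Let $\eta\in B$ start at $(t,x')$ with $x'<x$.
If $\eta$ meets some $\gamma_i$ during $(t_i,t_{i+1}]$, then by (B1) the paths $\eta,\gamma_{i+1},\dots,\gamma_k$ form a chain with the same endpoint.
If not, then $\eta(s)<\gamma_k(s)\le y$ by continuity, and no switch is needed.
\end{proof}

\subsection{Properties of the discrete boundaries}

\begin{proof}[Proof of Proposition~\ref{prop:region}]
For $(i-1,x),(i-1,b)\in\Ze$ we have
\begin{equation}
x<b-\xi_{(i-1,b)}\quad\Longleftrightarrow\quad x+\xi_{(i-1,x)}<b.
\end{equation}
Indeed, both sides are true for $x\le b-2$ and false for $x\ge b+2$, and for $x=b$ both say that $\xi_{(i-1,b)}=-1$.
Taking $b=r_k^h(i)$ and using \eqref{defr}, we get
\begin{equation}\label{onestep}
x<r_k^h(i-1)\quad\Longleftrightarrow\quad x+\xi_{(i-1,x)}<r_k^h(i)\quad\mbox{or}\quad x-h-1<r_{k-1}^h(i).
\end{equation}

We use backward induction on $i$, for all $k$ at once.
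The case $i=j$ is clear.
Consider a lattice path as in the statement which starts at $(i-1,x)$.
By the induction hypothesis, the first alternative in \eqref{onestep} holds if its first step is an arrow, and the second holds if that step is a jump.

Conversely, let $h=0$.
Under the first alternative we follow the arrow, and at most $k$ jumps are needed afterwards.
Under the second we step to $(i,x-1)$ at a cost of at most one jump, and at most $k-1$ more are needed.
This completes the induction.

Finally, the two implications applied to $x=r_k^0(i)-1$ give $r_k^0(i)\le r_k^h(i)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
Subtracting $kh$ in \eqref{defU} is the familiar way to turn hard rods into point particles.
It transforms \eqref{defr} into
\begin{equation}\label{Urecursion}
U_k(0)=0,\qquad U_k(i+1)=\max\big(U_k(i)+\zeta_{k,i},\ U_{k-1}(i)+1\big),
\end{equation}
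where $U_{-1}=-\infty$ and $\zeta_{k,i}=-\xi_{(j-i-1,\,r_k^h(j-i))}$.
If $U_{k-1}(i)\le U_k(i)$ for all $k$, then each $U_k$ moves by at most $1$ in the next step, and
\begin{equation}
U_{k-1}(i+1)\le U_{k-1}(i)+1\le U_k(i+1).
\end{equation}
So the particles stay ordered and their steps are bounded by $1$.

If $U_k(i)=U_{k-1}(i)$, then $\zeta_{k,i}$ has no effect in \eqref{Urecursion}.
The other indices $k$ have distinct positions $r_k^h(j-i)$, so their signs are read at distinct sites of time $j-i-1$.
The array up to step $i$ depends only on signs at times $j-i$ and later.
Given this past, the signs that matter in \eqref{Urecursion} are therefore independent and uniform.
Hence $U$ has the law of the solution of \eqref{Urecursion} with independent uniform signs $\zeta_{k,i}$, whatever the values of $h$, $j$ and $v$.

In this realization let $S_k(i)=\sum_{l<i}\zeta_{k,l}$.
These are independent simple random walks, and $U_0=S_0$.
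For $k\ge1$, iterating \eqref{Urecursion} gives
\begin{equation}
U_k(i)-S_k(i)=\max\Big(0,\ \max_{1\le l\le i}\big(U_{k-1}(l-1)+1-S_k(l)\big)\Big).
\end{equation}
The right-hand side differs from $\max_{0\le l\le i}(U_{k-1}(l)-S_k(l))$ by at most $2$.
Up to a bounded error this is the recursion \eqref{defL}, which is continuous with respect to locally uniform convergence.
Donsker's theorem and induction on $k$ finish the proof.
\end{proof}

\end{document}
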